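\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\dd}{\partial}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Po}{\operatorname{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
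\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[A sharp bound on the socle degree]{Poincar\'e series over Gorenstein local rings:\\ a sharp bound on the socle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=Q/I$ be a Gorenstein Artinian local ring of socle degree $s$, where $Q$ is regular and $I$ has order $t\ge2$. We prove that if $s\le 3t-4$, then all finitely generated $R$-modules have rational Poincar\'e series with an explicit common denominator. Rossi and \c Sega proved this for compressed rings, which have $s\le 2t-1$. The bound is optimal: for every $t\ge2$ and every $s\ge 3t-3$ there is such a ring whose residue field has a transcendental Poincar\'e series. We also consider compressed graded algebras of even top socle degree at least four, a case left open by Kustin, \c Sega and Vraciu. For these the Poincar\'e series of the residue field is rational in odd embedding dimension, and can be transcendental in even embedding dimension.
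\end{abstract}

\maketitle

\section*{Introduction}

A finitely generated module $M$ over a local ring $(R,\fm,k)$ has a \emph{Poincar\'e series}
$$\Po^R_M(z)=\sum_{i\ge0}\dim_k\Tor^R_i(M,k)\,z^i .$$
Anick \cite{Anick} showed that $\Po^R_k(z)$ can be transcendental, and B\o gvad \cite{Bogvad} showed that this happens over Gorenstein algebras of socle degree $3$. At the other extreme are the rings that Roos \cite{Roos} calls \emph{good}: those over which all the series $\Po^R_M(z)$ are rational with one denominator.

Suppose that $R$ is Artinian, of embedding dimension $e\ge1$. Choose a minimal Cohen presentation $R=Q/I$, so that $(Q,\fn,k)$ is regular and $I\subseteq\fn^2$. We compare the integers
$$s=\max\{i:\fm^i\ne0\}\qquad\text{and}\qquad v(R)=\max\{i: I\subseteq\fn^i\}.$$
The first is the (top) \emph{socle degree} of $R$.

Rossi and \c Sega \cite{RS} proved that a Gorenstein ring with $2\le s\ne3$ is good if it is \emph{compressed}, that is, of the largest length possible for its $e$ and $s$. For $e\ge2$ such a ring has $v(R)=\lceil (s+1)/2\rceil$. Their theorem has since been extended in two directions. Gupta \cite{Gupta} showed that its conclusion holds whenever $R$ is Gorenstein and $R/\Soc R$ is Golod; such rings are called almost Golod in \cite{BCLP}. Kustin, \c Sega and Vraciu \cite{KSV} treated compressed rings that need not be Gorenstein, assuming that $s\ge5$ is odd and $\Soc R\cap\fm^{s-1}=\fm^s$. Further families of good Gorenstein rings are found in \cite{DGH} and \cite{GS}.

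We remove the hypothesis on the length and find exactly which pairs $(v(R),s)$ force a Gorenstein ring to be good.

\begin{MainTheorem}
Let $t\ge2$ and $s\ge1$ be integers.
\begin{enumerate}[\quad\rm(1)]
\item Assume $s\le 3t-4$. Let $R=Q/I$ be any Gorenstein Artinian local ring with $v(R)=t$, socle degree $s$ and embedding dimension $e\ge2$. Set
$$d_R(z)=1-z\big(\Po^Q_R(z)-1\big)+z^{e+1}(1+z).$$
Then $d_R(z)\Po^R_M(z)\in\mathbb Z[z]$ for every finitely generated $R$-module $M$, and $d_R(z)\Po^R_k(z)=(1+z)^e$. Moreover, the ring $R/\Soc R$ is Golod, and so is the map $Q/(h)\to R$ for every $h\in I\smallsetminus\fn I$.
\item Assume $s\ge 3t-3$. There is a Gorenstein Artinian local ring $R$ with $v(R)=t$ and socle degree $s$ such that $\Po^R_k(z)$ is transcendental.
\end{enumerate}
\end{MainTheorem}

For compressed rings the inequality in (1) says precisely that $2\le s\ne3$. B\o gvad's example is the case $(t,s)=(2,3)$ of (2). Since hypersurfaces are good, we obtain:

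\begin{Corollary}
Let $t\ge2$. The Gorenstein Artinian local rings with $v(R)=t$ and socle degree $s$ are all good if and only if $s\le 3t-4$.
\end{Corollary}

The inequality $s\le3t-4$ already occurs in \cite[Theorem 3.3]{RS}, together with homological conditions on $\fm^{s+1-t}$ that are verified there for compressed rings. We use the Golod criterion of that paper, but replace $\fm^{s+1-t}$ by $\ann(\fm^t)$. The two ideals agree when $R$ is graded, but not in general. The bound has a topological counterpart for highly connected manifolds \cite{BB}.

Most of the work goes into part (2). The trivial extensions behind B\o gvad's example always have quadratic relations, so they cannot give $t\ge3$. Instead, we realize an arbitrary alternating trilinear form as the triple product on the Koszul homology of a Gorenstein algebra with $s=3t-3$. We then raise $s$ without changing the Poincar\'e series.

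Section 1 proves a criterion for Golod homomorphisms that contains both part (1) and the theorem of \cite{KSV}. Section 2 computes Poincar\'e series from Koszul homology. Sections 3 and 4 construct the trilinear form and realize it, and Section 5 completes the proof of the Main Theorem. Section 6 turns to compressed graded algebras of even top socle degree $s\ge4$, for which rationality was left open in \cite{KSV}. We show that $\Po^R_k(z)$ is rational if $e$ is odd, and can be transcendental if $e$ is even.

\section{Golod homomorphisms}

In this section $R$ need not be Gorenstein or contain a field.

\begin{chunk}\label{setup}
Let $R=Q/I$ be a minimal Cohen presentation of an Artinian local ring of embedding dimension $e\ge2$, and set $t=v(R)$. Fix $h\in I\smallsetminus\fn^{t+1}$ and put $P=Q/(h)$. Let $E$ be the injective hull of $k$ over the ring $T=Q/\fn^t=R/\fm^t$.

We write $K(M)$ for the Koszul complex of a $Q$-module $M$ on a minimal generating set of $\fn$, and $Z_i$ for cycles of degree $i$. Set $K=K(R)$, and choose $g\in\fn^{t-1}K_1(Q)$ with $\dd g=h$. Tensoring Tate's resolution of $k$ over $P$ with $R$ gives the complex
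$$\cA=\bigoplus_{j\ge0}KY^{(j)},\qquad |Y|=2,\qquad \dd(wY^{(j)})=\dd(w)Y^{(j)}+gwY^{(j-1)},$$
where $Y^{(-1)}=0$. For every ideal $\fb$ of $R$ one has $\HH(\fb\cA)=\Tor^P(\fb,k)$.
\end{chunk}

\begin{chunk}\label{known}
We need three known results.
\begin{enumerate}[\quad(a)]
\item For $S=Q$ and for $S=P$, the map $\Tor^S_i(T,k)\to\Tor_i^S(R/\fm^{t-1},k)$ is zero for $i>0$ \cite[Lemma 1.4]{RS}. Hence each class in $\HH_{\ge1}(\cA)$ contains a cycle in $\fm^{t-1}\cA$.
\item If $\HH(\fm^{2t-2}\cA)\to\HH(\fm^{t-1}\cA)$ is zero, then $P\to R$ is Golod, that is,
$$\Po^R_k(z)=\Po^P_k(z)\big/\big(1-z(\Po^P_R(z)-1)\big).$$
This follows from (a) and \cite[Lemma 1.2]{RS}.
\item If $P\to R$ is Golod, then $d_R(z)=(1+z)^e/\Po^R_k(z)$ is a polynomial and $d_R(z)\Po^R_M(z)\in\mathbb Z[z]$ for all finitely generated $M$. This is due to Levin \cite[Proposition 5.18]{AKM}.
\end{enumerate}
\end{chunk}

Part (4) of the next lemma is close to Ananthnarayan's computation \cite{Ana} of the trace of the canonical module of $T$.

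\begin{lemma}\label{hull}
In the setting of {\rm\ref{setup}} the following hold.
\begin{enumerate}[\quad\rm(1)]
\item $xE=\fn E=(0:_E\fn^{t-1})$ for every $x\in\fn\smallsetminus\fn^2$.
\item The map $\HH_i(K(\fn E))\to\HH_i(K(E))$ is zero for $i<e$.
\item $Z_e(K(E))=gZ_{e-1}(K(E))$.
\item An ideal $\fb$ of $R$ that is isomorphic to some $E^c$ lies in $\fm^{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A submodule of $E$ is determined by its annihilator in $T$. The annihilator of $xE$ is $(0:_Tx)=\fn^{t-1}T$.

(2) and (3). For a $T$-module $M$ of finite length, self-duality of the Koszul complex identifies $\HH_i(K(\Hom_T(M,E)))$ with the dual of $\HH_{e-i}(K(M))$. By (1), the map in (2) is thus dual to $\Tor^Q_{e-i}(T,k)\to\Tor^Q_{e-i}(R/\fm^{t-1},k)$, which is zero by \ref{known}(a). For $M=T$ the duality gives a perfect multiplication pairing
$$\HH_1(K(T))\times\HH_{e-1}(K(E))\to Z_e(K(E))\cong k.$$
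The class of $g$ in $\HH_1(K(T))\cong\fn^t/\fn^{t+1}$ is that of $h$, so it is nonzero. This proves (3).

(4) Let $\fb\ne0$, let $j$ be maximal with $\fb\subseteq\fm^j$, and suppose $j\le t-2$. In degrees at most $j+1$ the associated graded ring of $R$ agrees with a polynomial ring $k[X_1,\dots,X_e]$. The image $U$ of $\fb$ in $\fm^j/\fm^{j+1}$ is thus a nonzero space of forms, and (1) gives $X_1U=X_2U$. This is impossible: compare the largest powers of $X_1$ that divide all elements on the two sides.
\end{proof}

\begin{theorem}\label{criterion}
In the setting of {\rm\ref{setup}}, assume that $R$ has an ideal $\fb\cong E^c$, where $c\ge0$, such that $\fm^{2t-2}\subseteq\fm\fb$. Then $P\to R$ is Golod, and {\rm\ref{known}(c)} holds with
$$d_R(z)=1-z\big(\Po^Q_R(z)-1\big)+cz^{e+1}(1+z).$$
\end{theorem}

\begin{proof}
Lemma \ref{hull}(4) gives $\fm^{2t-2}\subseteq\fm\fb\subseteq\fb\subseteq\fm^{t-1}$. By \ref{known}(b), the first assertion follows once we show that $\HH(\fm\fb\cA)\to\HH(\fb\cA)$ is zero. We use an induction similar to that in the proof of \cite[Theorem I]{Gupta}.

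Since $g$ annihilates $\fm\fb K$, each cycle of $\fm\fb\cA$ is a sum of elements $yY^{(j)}$ with $y\in Z_i(\fm\fb K)$. If $i=e$, then $y=gw$ with $w\in Z_{e-1}(\fb K)$ by Lemma \ref{hull}(3), and so $yY^{(j)}=\dd(wY^{(j+1)})$. If $i<e$, then $y=\dd w$ with $w\in\fb K$ by Lemma \ref{hull}(2), and
$$yY^{(j)}=\dd(wY^{(j)})-gwY^{(j-1)}.$$
Here $gw$ lies in $\fm\fb K$, and it is a cycle because $gy=0$. By induction on $j$, the element $yY^{(j)}$ is a boundary in $\fb\cA$.

To find $d_R(z)$, use the exact sequence $0\to K\to\cA\to\Sigma^2\cA\to0$, whose last map sends $Y^{(j)}$ to $Y^{(j-1)}$. The connecting map $\delta_i\colon\HH_{i-1}(\cA)\to\HH_i(K)$ sends the class of $\sum w_jY^{(j)}$ to the class of $gw_0$. The map $\delta_1$ has rank $1$, since $h\notin\fn I$. For $i>1$ we may take $w_0\in\fm^{t-1}K$ by \ref{known}(a), and then $gw_0\in Z_i(\fm\fb K)$. By Lemma \ref{hull}(2) and (3), $\delta_i=0$ for $1<i<e$, and $\delta_e$ has image $Z_e(\fb K)\cong k^c$. Therefore
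$$(1-z^2)\Po^P_R(z)=\Po^Q_R(z)-(1+z)(z+cz^e).$$
Substitute this and $\Po^P_k(z)=(1+z)^e/(1-z^2)$ into the formula in \ref{known}(b).
\end{proof}

\section{Poincar\'e series from Koszul homology}

From now on, unless stated otherwise, $Q$ is a standard graded polynomial ring in $e$ variables over $k$, and $\fn=Q_{\ge1}$. We write $\HS$ for Hilbert series and ${}^*$ for duals of vector spaces.

Let $R=Q/I$ be graded and Artinian, with $I\subseteq \fn^2$. Then $K(R)=R\otimes\Lambda$, where $\Lambda=\bigwedge Q_1$. Besides the homological degree, written as a subscript, there is the grading by \emph{strands} $K^j=R_j\otimes\Lambda$. It satisfies $K^iK^j\subseteq K^{i+j}$ and $\dd K^j\subseteq K^{j+1}$. Subspaces and complements are always chosen homogeneous for both gradings.

\begin{chunk}\label{dg}
For a DG $k$-algebra $A$ with augmentation ideal $A_+$, put $\Po^A(z)=\sum_i\dim\Tor^A_i(k,k)z^i$. This series is invariant under quasi-isomorphisms. For a graded vector space $N$, let $A\ltimes N$ be the DG algebra $A\oplus N$ in which $A_+N$, $NA_+$, $N^2$ and $\dd N$ are zero. The following facts are standard.
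\begin{enumerate}[\quad(a)]
\item $\Po^R_k(z)=(1+z)^e\Po^{K(R)}(z)$. Indeed, the acyclic closure of $k$ over $R$ is a minimal resolution \cite[\S6.3]{Av}, and it is semifree over $K(R)$.
\item If $A$ is connected with zero differential, then $1/\Po^{A\ltimes N}(z)=1/\Po^A(z)-z\HS_N(z)$. This is the formula for a fiber product over $k$.
\item Let $B=k\oplus U\oplus U^2$ be an associative algebra with $U^3=0$. Its \emph{quadratic dual} $G$ is the tensor algebra on $U^*$ modulo the image of $(U^2)^*\to U^*\otimes U^*$. With $U$ in degree $1$, L\"ofwall's formula \cite[Theorem 2.3]{Lofwall} reads
$$\Big(\sum_{i,j}\dim\Tor^B_i(k,k)_j\,x^iy^j\Big)^{-1}=\frac{1+x^{-1}}{\HS_G(xy)}-\frac{\HS_B(-xy)}{x}.$$
If $U$ is placed in homological degree $d$, then $1/\Po^B(z)$ is obtained by setting $x=z$ and $y=z^d$.
\item If $R$ is Gorenstein and $e\ge2$, then $1/\Po_k^{R/\Soc R}(z)=1/\Po^R_k(z)-z^2$, by Levin and Avramov \cite[Theorem 2]{LA}.
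\end{enumerate}
\end{chunk}

The next lemma adapts the usual proof that highly connected spaces of small dimension are formal; compare \cite{HaSt}.

\begin{lemma}\label{formal}
Let $n\ge2$, and let $K$ be the quotient of $K(R)$ by a bihomogeneous DG ideal. Assume $\HH^0(K)=k$, and $\HH^j(K)=0$ for $0<j<n$ and for $j>2n$. Then there are a DG subalgebra $C\subseteq k\oplus K^{\ge n}$ and quasi-isomorphisms of DG algebras $K\leftarrow C\to\HH(K)$.
\end{lemma}

\begin{proof}
For $n\le j\le 2n$, choose a space of cycles $S^j\subseteq K^j$ that maps isomorphically onto $\HH^j(K)$. Let $W$ be a complement to the cycles in $K^{2n-1}$. Let $W'$ be a complement to $S^{2n}$ in $K^{2n}$ that contains the boundaries. Set
$$\mathcal J=W\oplus W'\oplus K^{>2n}\qquad\text{and}\qquad C=k\oplus S^n\oplus\dots\oplus S^{2n}\oplus\mathcal J.$$
Since $C_+^2\subseteq K^{\ge2n}\subseteq C$, this is a DG subalgebra, and $C\to K$ is a quasi-isomorphism by construction. The subcomplex $\mathcal J$ is therefore acyclic. It is an ideal of $C$, because $C_+\mathcal J\subseteq K^{\ge3n-1}\subseteq K^{>2n}$. The quotient $C/\mathcal J$ has zero differential, so it is isomorphic to $\HH(K)$.
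\end{proof}

\begin{proposition}\label{reduce}
Let $n\ge2$ and $e\ge2$, and assume $I_j=0$ for $j\le n$. Set $V=\HH^n(K(R))$ and $B=k\oplus V\oplus V^2$, with triple products set equal to zero.
\begin{enumerate}[\quad\rm(1)]
\item If $R_{2n+1}=0$, then
$$(1+z)^e/\Po^R_k(z)=1/\Po^B(z)-z\big(\Po^Q_R(z)-\HS_B(z)\big),$$
where $\HS_B$ is taken with respect to homological degree.
\item If $R$ is Gorenstein of socle degree $3n$, then $(1+z)^e/\Po^R_k(z)-1/\Po^B(z)$ is a polynomial.
\item In either case, assume $V_{>d}=0$ and $V_{<d}V=0$ for some $d$. If the quadratic dual of $k\oplus V_d\oplus V_d^2$ has a transcendental Hilbert series, then $\Po^R_k(z)$ is transcendental.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=K(R)$. As $R$ agrees with $Q$ in degrees at most $n$, we have $\HH^0(K)=k$ and $\HH^j(K)=0$ for $0<j<n$.

(1) Lemma \ref{formal} applies to $K$. The only products in $\HH_+(K)$ that can be nonzero are those in $V^2$, so $\HH(K)=B\ltimes N$ for some $N$. Apply \ref{dg}(a) and (b).

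(2) Multiplication $K^j_i\times K^{3n-j}_{e-i}\to K^{3n}_e\cong k$ is a perfect pairing, and it induces a perfect pairing in homology. Hence $\HH^{>2n}(K)=K^{3n}_e$. Lemma \ref{formal} thus applies to $K'=K/K_e^{3n}$ and gives $K'\leftarrow C\to\HH(K')$. As in (1), $\HH(K')=B\ltimes N$ for some $N$.

The Koszul complex of $R/\Soc R$ is $K''=K/K^{3n}$. Let $N'$ be a complement to the cycles of $K$ in $K^{3n-1}$. Since $\HH^{3n-1}(K)=0$, the homology of $K''$ is $\HH(K')\oplus N'$. For degree reasons, $\dd N'$, $C_+N'$ and $N'N'$ vanish in $K''$. So we have quasi-isomorphisms of DG algebras
$$K''\longleftarrow C\ltimes N'\longrightarrow B\ltimes(N\oplus N').$$
Apply \ref{dg}(a), (b) and (d).

(3) We have $B=(k\oplus V_d\oplus V_d^2)\ltimes V_{<d}$. Let $G$ be the quadratic dual in the statement. By (1), (2) and \ref{dg}(b), (c), the series
$$(1+z)^e/\Po^R_k(z)-(1+z^{-1})/\HS_G(z^{d+1})$$
is a Laurent polynomial.
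\end{proof}

\section{Alternating forms with transcendental series}

For the rest of the paper, except in \ref{defcomp}, Remark \ref{ksv} and Theorem \ref{even}(1), graded constructions take place over $k=\mathbb C$.

An alternating trilinear form $\gamma=(\gamma_{ijl})$ on $k^m$ defines the algebra
$$G_\gamma=k\langle\xi_1,\dots,\xi_m\rangle\Big/\Big(\sum_{j,l}\gamma_{ijl}\,\xi_j\xi_l : 1\le i\le m\Big).$$
We need $\HS_{G_\gamma}$ to be transcendental. Forms of this kind were found by Roos \cite{Roos3}. We include a derivation from Anick's example, using ideas from \cite{LR} and \cite{Bogvad}.

Lie algebras here are ordinary ones, without signs. A graded Lie algebra is \emph{quadratic} if it is finitely presented with generators of degree $1$ and relations of degree $2$.

\begin{lemma}\label{wild}
\begin{enumerate}[\rm(1)]
\item There is a quadratic Lie algebra $\fg$ whose enveloping algebra $U\fg$ has a transcendental Hilbert series.
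\item There is a form $\gamma$ such that $G_\gamma$ has a transcendental Hilbert series.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fh$ be quadratic, and let $M$ be a finitely presented $U\fh$-module with generators of degree $1$ and relations of degree $2$. Write $\Lie(M)$ for the free Lie algebra on the vector space $M$. A homomorphism from $\fh\ltimes\Lie(M)$ is a homomorphism from $\fh$ together with an $\fh$-linear map from $M$. So $\fh\ltimes\Lie(M)$ is presented by the generators and relations of $\fh$ and of $M$, with the action read as a bracket. In particular it is quadratic, and
\begin{equation}\label{semi}
\HS_{U(\fh\ltimes\Lie(M))}=\HS_{U\fh}/(1-\HS_M).
\end{equation}

(1) By \cite{Anick} and \ref{dg}(c), there is a quadratic associative algebra $A$ with transcendental Hilbert series. Let $\fh=\Lie(A_1)\times\Lie(A_1)$. Left and right multiplication make $M=A_+$ a $U\fh$-module. It is generated by $A_1$, and its relations are generated by the kernel of $(A_1\otimes A_1)^{\oplus2}\to A_2$. Apply \eqref{semi}.

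(2) Take $\fg$ as in (1) and set $G=U(\fg\times k)=(U\fg)[\zeta]$. As $\zeta$ is a central nonzerodivisor, $\Hom_G(k,G)=0$ and $\Ext^1_G(k,G)\cong\Hom_{U\fg}(k,U\fg)=0$.

Let $\xi_1,\dots,\xi_p$ be minimal generators of $G$. Let $\sum_{j,l}\rho^a_{jl}\xi_j\xi_l$, for $1\le a\le q$, be minimal relations; the matrices $\rho^a$ are alternating. Dualizing the beginning of the minimal resolution of the right module $k$ gives an exact sequence
$$0\to G(-3)\to G(-2)^p\to G(-1)^q\to M\to0 .$$
Here $M$ has generators $\eta_1,\dots,\eta_q$ and relations $\sum_{a,l}\rho^a_{jl}\xi_l\eta_a$ for $1\le j\le p$.

Define an alternating form on $k^{p+q}$ by $\gamma_{p+a,j,l}=\rho^a_{jl}$ for $j,l\le p$, and by zero on triples that do not have exactly one index above $p$. Write $\eta_a$ for $\xi_{p+a}$. The relations of $G_\gamma$ are those of $G$ and the elements $\sum_{a,l}\rho^a_{jl}[\xi_l,\eta_a]$. Thus $G_\gamma=U((\fg\times k)\ltimes\Lie(M))$, and \eqref{semi} gives
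$$1/\HS_{G_\gamma}(z)=1/\HS_G(z)-(qz-pz^2+z^3).\qedhere$$
\end{proof}

\section{Prescribing products in Koszul homology}

We now construct ideals whose first strand of Koszul homology is known, and on which the products can be chosen freely.

\begin{chunk}\label{data}
Fix $n\ge2$, $r\in\{2,3\}$, $m\ge r$, and an odd integer $d\ge m+2$. Let $e=rd$ and identify $Q_1$ with $k^r\otimes k^d$. Choose $\ell_1,\dots,\ell_m\in k^r$ so that any $r$ of them form a basis, and set $L_i=\ell_i\otimes k^d$. Let $\tau_i$ generate $\bigwedge^dL_i$, and let $\tau$ generate $\Lambda_e$. Then
$$\tau_{i_1}\cdots\tau_{i_r}=\Delta_{i_1\dots i_r}\tau,$$
where $\Delta$ is alternating, because $d$ is odd, and is nonzero on distinct indices.

Choose general forms $f_1,\dots,f_m\in Q_n$. Consider the polynomial rings $Q$, $Q/(L_i)$ and, if $r=3$, $Q/(L_i+L_j)$. Each has at least $m+2$ variables. By Bertini's theorem, in each of them the $f_i$ form a regular sequence and every subset of them generates a prime ideal. Let
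$$J=(f_1L_1,\dots,f_mL_m),$$
and let $X\subseteq k^e$ be its zero set.

Let $D$ be the graded dual of $Q$, with the action $(gF)(g')=F(gg')$. For $p\in k^e$, let $p^{(j)}\in D_j$ be evaluation at $p$. Thus $gp^{(j)}=g(p)p^{(j-i)}$ for $g\in Q_i$ with $i\le j$.
\end{chunk}

\begin{lemma}\label{points}
A form of degree at most $n+1$ that vanishes on $X$ lies in $J$. Consequently, if $I$ is a homogeneous ideal with $I_{n+1}\subseteq J$, then $I_j=0$ for $j\le n$.
\end{lemma}

\begin{proof}
Let $g$ be such a form. As $X$ contains the zero set of the prime ideal $(f_1,\dots,f_m)$, we have $g=\sum f_ig_i$ with $\deg g_i\le1$. The set $X$ also contains the zero set of the prime ideal $(L_i)+(f_j:j\ne i)$. This ideal therefore contains $f_ig_i$, and so it contains $g_i$. Since $n\ge2$, we get $g_i\in L_i$.

If $g\in I_j$ with $j\le n$, then $gQ_{n+1-j}\subseteq J$. Hence $g$ vanishes on $X$, and $g\in J_j=0$.
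\end{proof}

\begin{lemma}\label{strand}
Let $R=Q/I$ be graded, with $I_{n+1}=\sum f_iL_i'$ for some subspaces $L_i'\subseteq L_i$. Then
$$\HH^n(K(R))=\bigoplus_{i=1}^m f_i\cdot\textstyle\bigwedge^{\ge1}L_i' .$$
\end{lemma}

\begin{proof}
By Lemma \ref{points} we have $R_j=Q_j$ for $j\le n$. We compute in $K(Q)$, which is exact in positive strands. A cycle of $K(R)$ in strand $n$ is an element $y\in Q_n\otimes\Lambda$ with $\dd y=\sum f_iu_i$ for some $u_i\in L_i'\otimes\Lambda$. Then $\sum f_i\dd u_i=0$.

The coefficients of $\dd u_i$ are quadrics in $(L_i)$. They also lie in $(f_1,\dots,f_m)$, as the $f_j$ form a regular sequence. A quadric in the latter ideal is a $k$-linear combination of the $f_j$, and the $f_j$ are linearly independent modulo $(L_i)$. So $\dd u_i=0$, and $u_i=\dd w_i$ with $w_i\in\Lambda_{\ge1}$.

The condition $\dd w_i\in L_i'\otimes\Lambda$ says that $w_i$ is killed by contraction with every functional vanishing on $L_i'$. Thus $w_i\in\bigwedge L_i'$. Now $y-\sum f_iw_i$ is a cycle of $K(Q)$, hence a boundary.

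Conversely, all elements $\sum f_iw_i$ of this shape are cycles of $K(R)$. If one of them is a boundary, then $\sum f_i\dd w_i=0$ in $K(Q)$. The $f_i$ have no linear syzygies, so $\dd w_i=0$ and $w_i=0$ for all $i$.
\end{proof}

Let $\gamma$ be an alternating $r$-linear form on $k^m$. We say that $F\in D_{rn}$ \emph{realizes} $\gamma$ if $JF=0$ and
$$F(f_{i_1}\cdots f_{i_r})\,\Delta_{i_1\dots i_r}=\gamma_{i_1\dots i_r}\qquad\text{for all }i_1,\dots,i_r.$$

\begin{lemma}\label{realize}
Every $\gamma$ is realized by some $F$. If $F$ realizes $\gamma$, then so does $F+\lambda p^{(rn)}$ for all $p\in X$ and $\lambda\in k$.
\end{lemma}

\begin{proof}
Let $Q'$ be one of the polynomial rings in \ref{data}, with graded dual $D'\subseteq D$. If $F_1,\dots,F_m\in D'_j$ satisfy $f_iF_l=f_lF_i$, then there is $F\in D'_{j+n}$ with $f_iF=F_i$ for all $i$. Indeed, the syzygies of the $f_i$ are generated by the Koszul ones. So $\sum f_ig_i\mapsto\sum F_i(g_i)$ is a well-defined functional on a subspace of $Q'_{j+n}$, and we may extend it.

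Put $a=\gamma/\Delta$ on distinct indices and $a=0$ otherwise. This array is symmetric. When $r=3$, apply the observation above three times, in $Q/(L_i+L_j)$, in $Q/(L_i)$ and in $Q$. It yields, in turn:
\begin{itemize}
\item $F_{ij}=F_{ji}\in D_n$ killed by $L_i+L_j$, with $f_lF_{ij}=a_{ijl}$ and $F_{ii}=0$;
\item $F_i\in D_{2n}$ killed by $L_i$, with $f_jF_i=F_{ij}$;
\item $F\in D_{3n}$ with $f_iF=F_i$.
\end{itemize}
Then $F$ realizes $\gamma$. When $r=2$, take $F_i\in D_n$ killed by $L_i$ with $f_jF_i=a_{ij}$, and then $F\in D_{2n}$ with $f_iF=F_i$.

For the last assertion, note that $Jp^{(rn)}=0$. If $r$ distinct forms $f_i$ were nonzero at $p$, then the corresponding $L_i$ would vanish at $p$. These spaces span $Q_1$, so $p=0$, a contradiction.
\end{proof}

\section{The main results}

One more tool is needed to reach every socle degree. It places Gorenstein rings of different socle degrees among the Artinian reductions of a single one-dimensional ring.

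\begin{lemma}\label{raise}
Let $n\ge2$ and $F\in D_{3n}$, and assume that $I^\circ=\ann F$ is zero in degrees at most $n$. Let $p\in k^e$ and $h\in I^\circ_{n+1}$ satisfy $h(p)=1$, and let $\fp$ be the ideal of the line $kp$. For $s\ge3n$ set $I(s)=\ann(F+p^{(s)})$ and $R(s)=Q/I(s)$. Then:
\begin{enumerate}[\quad\rm(1)]
\item $I^\circ\cap\fp\subseteq I(s)\subseteq\fn^{n+1}$, and $I(3n)_{n+1}=(I^\circ\cap\fp)_{n+1}$.
\item $R(s)$ is a Gorenstein Artinian local ring of socle degree $s$.
\item $\Po_k^{R(s)}(z)$ does not depend on $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $F+p^{(s)}$ has degree $s$, since $h$ sends it to $p^{(s-n-1)}$. So (2) follows from Macaulay duality.

Choose a linear form $u$ with $u(p)=1$. Then $Q/\fp=k[u]$ and $I^\circ+\fp=(u^{n+1})+\fp$, whence $I^\circ=(h)+(I^\circ\cap\fp)$. The elements of $D$ killed by $I^\circ+\fp$ form the module $Qp^{(n)}$. In particular $p^{(n)}=\theta F$ for some $\theta\in Q_{2n}$. After subtracting a multiple of $h$, we may assume $\theta\in\fp$. Note that $\fp h$ and $(I^\circ+\fp)\theta$ lie in $I^\circ\cap\fp$.

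Set $j=s-2n-1\ge1$. We claim that
\begin{equation}\label{ideal}
I(s)=(I^\circ\cap\fp)+(u^jh-\theta).
\end{equation}
The right side lies in $I(s)$, because $u^jh$ and $\theta$ both send $F+p^{(s)}$ to $p^{(n)}$.

Conversely, let $g\in I(s)$. Then $gF=-gp^{(s)}$ is killed by $I^\circ+\fp$, so $g\in(\theta)+I^\circ$. Modulo the right side of \eqref{ideal} we may therefore assume $g=bh$ with $b\in Q$. Now $bp^{(s-n-1)}=0$, that is, $b\in(u^{n+1+j})+\fp$. Since $u^{n+1+j}h$ is congruent to $u^{n+1}\theta\in I^\circ\cap\fp$, the claim follows. It implies (1), because $u^jh-\theta\in\fn^{2n}$.

For (3), let $w$ be a new variable and set $C=Q/(I^\circ\cap\fp)$. As $\fp$ kills $h$ and $\theta$ in $C$, there is a sequence
$$0\to (Q/\fp)[w]\xrightarrow{\ wh-\theta\ }C[w]\to S\to0,\qquad S=C[w]/(wh-\theta).$$
Composing the first map with the projection onto $(Q/\fp)[w]$ gives multiplication by $wu^{n+1}$. So this map is injective, and it stays injective modulo $w-u^j$. The element $w-u^j$ is regular on $C[w]$, and the snake lemma shows that it is regular on $S$.

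Localize $S$ at $(\fn,w)$. Then $w-u^j$ is a regular element outside the square of the maximal ideal, and the quotient is $R(s)$ by \eqref{ideal}. Hence $\Po^S_k(z)=(1+z)\Po_k^{R(s)}(z)$; see \cite[Proposition 3.3.5]{Av}. The ring $S$ does not depend on $s$.
\end{proof}

\begin{theorem}\label{examples}
For all $t\ge3$ and $s\ge3t-3$ there is a Gorenstein Artinian local $\mathbb C$-algebra $R$ with $v(R)=t$, socle degree $s$, and transcendental $\Po^R_k(z)$. For $s=3t-3$ it can be chosen standard graded.
\end{theorem}

\begin{proof}
Set $n=t-1$. Take a form $\gamma$ as in Lemma \ref{wild}(2), defined on $k^{m-1}$ say, and extend it by zero to $k^m$. Adopt \ref{data} with $r=3$, and let $F_0$ realize the extended form.

By Lemma \ref{points} there is a finite set $\Gamma\subseteq X\smallsetminus\{0\}$ such that evaluation $(Q/J)_{n+1}\to k^\Gamma$ is bijective. Multiplying by a linear form with no zero on $\Gamma$ shows that $Q_{2n-1}\to k^\Gamma$ is surjective; here we use $2n-1\ge n+1$. So the elements $q^{(2n-1)}$, for $q\in\Gamma$, are linearly independent.

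Put $F_1=\sum_{q\in\Gamma}q^{(3n)}$. The map $(Q/J)_{n+1}\to D_{2n-1}$ given by $g\mapsto gF_1=\sum g(q)q^{(2n-1)}$ is injective. The same then holds for $F=F_0+\lambda F_1$ with $\lambda$ general. Thus $I^\circ=\ann F$ has $I^\circ_{n+1}=J_{n+1}$, and it is zero in lower degrees by Lemma \ref{points}. By Lemma \ref{realize}, $F$ realizes $\gamma$.

The prime ideal $(f_1,\dots,f_{m-1})$ contains neither $f_m$ nor $L_m$. So it has a zero $p$ with $h(p)=1$ for some $h\in f_mL_m$. Apply Lemma \ref{raise}. We have
$$(I^\circ\cap\fp)_{n+1}=f_1L_1+\dots+f_{m-1}L_{m-1}+f_mL_m',$$
where $L_m'$ is a hyperplane in $L_m$. Hence $v(R(s))=t$ for all $s\ge3n$. It remains to show that the graded ring $R=R(3n)$ has a transcendental Poincar\'e series.

Let $V=\HH^n(K(R))$. By Lemma \ref{strand}, $V_{>d}=0$, and the classes $v_i=f_i\tau_i$ with $i<m$ form a basis of $V_d$. Use $F+p^{(3n)}$ and $\tau$ to identify $\HH^{3n}(K(R))=K^{3n}_e$ with $k$. Since $f_i(p)=0$ for $i<m$, we get
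$$v_iv_jv_l=F(f_if_jf_l)\Delta_{ijl}=\gamma_{ijl}.$$
A triple product in $V$ with a factor in $V_{<d}$ has degree less than $3d=e$, so it is zero.

Multiplication identifies $\HH^{2n}(K(R))$ with $V^*$. It follows that $V_{<d}V=0$, and that the image of $(V_d^2)^*\to V_d^*\otimes V_d^*$ is spanned by the forms $\gamma(v_i,-,-)$. So the quadratic dual of $k\oplus V_d\oplus V_d^2$ is $G_\gamma$, and Proposition \ref{reduce}(3) applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) Here $R$ is an arbitrary Gorenstein ring as in the statement, and we use the notation of \ref{setup}. The ideal $\fb=\ann(\fm^t)\cong\Hom_R(T,R)$ is isomorphic to $E$. Lemma \ref{hull}(1) gives $\fm\fb=\ann(\fm^{t-1})$, and this contains $\fm^{2t-2}$ because $\fm^{3t-3}=0$. Theorem \ref{criterion} with $c=1$ yields the assertions on Poincar\'e series.

By \cite[Proposition 6.2]{RS}, the formula obtained for $\Po^R_k(z)$ is equivalent to $R/\Soc R$ being Golod. By \cite[Theorem I]{Gupta}, the latter implies that $Q/(h)\to R$ is Golod for every $h\in I\smallsetminus\fn I$.

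(2) For $t\ge3$ use Theorem \ref{examples}. For $t=2$, let $A$ be the algebra of socle degree $3$ from \cite{Bogvad}. Take $A$ itself if $s=3$. If $s\ge4$, take $A[u]/(u^{s-2})$, whose Poincar\'e series is $\Po^A_k(z)/(1-z)$.
\end{proof}

\section{Compressed rings that are not Gorenstein}

\begin{chunk}\label{defcomp}
Let $R$ be an Artinian local ring of embedding dimension $e\ge2$ and top socle degree $s$. Let $c_\ell$ be the dimension of $(\Soc R\cap\fm^\ell)/(\Soc R\cap\fm^{\ell+1})$, and put $b_i=\binom{e-1+i}{i}$. As in \cite{KSV}, the ring $R$ is \emph{compressed} if
$$\dim_k\fm^i/\fm^{i+1}=\min\Big\{b_i,\ \sum_{\ell\ge i}c_\ell b_{\ell-i}\Big\}\qquad\text{for }0\le i\le s.$$
Such a ring has $s\le2v(R)-1$. The main theorem of \cite{KSV} states that $R$ is good, and is a Golod image of a complete intersection, if $s\ge5$ is odd and $c_{s-1}=0$.
\end{chunk}

\begin{remark}\label{ksv}
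That theorem follows from Theorem \ref{criterion}. Set $t=v(R)$. If $s\le2t-3$, take $\fb=0$. Otherwise $s=2t-1$ and $t\ge3$.

Let $E_j$ be the injective hull of $k$ over $Q/\fn^j$, where $R=Q/I$ is a minimal Cohen presentation. For each $\ell\ge t$ choose $c_\ell$ maps from $R/\fm^{\ell+1}$ to the injective hull of $k$ over $Q$, in such a way that all these maps are jointly injective on $\Soc R\cap\fm^t$. They embed $\fm^t$ in $\bigoplus_{\ell\ge t}E_{\ell-t+1}^{c_\ell}$. The lengths agree by \ref{defcomp}, so the embedding is an isomorphism. Let $\fb$ be the summand with $\ell=s$. As $c_{s-1}=0$, we get $\fm^{2t-2}=\fm^{t-2}\fb\subseteq\fm\fb$.
\end{remark}

For even $s$, the answer depends on the parity of the embedding dimension.

\begin{theorem}\label{even}
Let $s\ge4$ be even.
\begin{enumerate}[\quad\rm(1)]
\item Let $R=Q/I$ be a compressed standard graded algebra over any field, of top socle degree $s$ and odd embedding dimension $e\ge3$. With $c=\dim_k\HH_{\ge1}(K(R))^2$ one has
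$$\Po^R_k(z)=\frac{(1+z)^e}{1-z(\Po^Q_R(z)-1)+cz^{e+1}(1+z)}.$$
\item There is a compressed standard graded $\mathbb C$-algebra of top socle degree $s$ and even embedding dimension with transcendental $\Po^R_k(z)$. Its socle lies in degrees $s$ and $s/2+1$. In particular, $c_{s-1}=0$ if $s\ge6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $s=2n$. Let $R$ be any compressed graded algebra of top socle degree $s$, and set $V=\HH^n(K(R))$. By \ref{defcomp} we have $I_j=0$ for $j\le n$. We first show that
\begin{equation}\label{top}
V^2\subseteq R_s\otimes\Lambda_e .
\end{equation}
If $I_{n+1}=0$, then $V=0$. Otherwise $I_{s-1}\ne0$, and so $\dim R_{s-1}=c_{s-1}+ec_s$. The map $R_{s-1}\to\Hom(R_1,R_s)$ has kernel of dimension $c_{s-1}$, so it is onto. Given $\sigma\in R_s$ and a variable $x_j$, we can thus find $\sigma'\in R_{s-1}$ with $x_j\sigma'=\sigma$ and $x_i\sigma'=0$ for $i\ne j$. If $w$ is an exterior monomial not involving $x_j$, then $\sigma\otimes w=\dd(\sigma'\otimes x_j\wedge w)$. Hence $\HH^{s}(K(R))=R_s\otimes\Lambda_e$, which proves \eqref{top}.

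(1) Since $e$ is odd, \eqref{top} shows that a product of two classes in $V$ whose degrees have the same parity is zero. Order a homogeneous basis of $V$ with the even elements first, and order words lexicographically. The normal words of length two in $B=k\oplus V\oplus V^2$ then have the form (even)(odd). No word of length three has both of its subwords of length two in this form. So $B$ has a quadratic Gr\"obner basis, and is Koszul \cite{Priddy}. Therefore
$$1/\Po^B(z)=1-z\HS_V(z)+cz^{e+2}\qquad\text{and}\qquad\HS_B(z)=1+\HS_V(z)+cz^e.$$
Substitute these into Proposition \ref{reduce}(1).

(2) Take $\fg$ as in Lemma \ref{wild}(1). Let it have $m$ minimal generators, and minimal relations given by alternating bilinear forms $\rho^1,\dots,\rho^q$. Adopt \ref{data} with $r=2$, taking $d$ so large that
$$qb_{n-1}\le b_{n+1}-me=\dim\big(Q/(f_1,\dots,f_m)\big)_{n+1}.$$
Choose sets $\Gamma_1,\dots,\Gamma_q$, each consisting of $b_{n-1}$ general points of the irreducible variety $f_1=\dots=f_m=0$, which lies in $X$. No nonzero form of degree $n-1$ vanishes on a set $\Gamma_a$. Also, the elements $p^{(n+1)}$ for $p\in\bigcup\Gamma_a$ are linearly independent.

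Let $F'_a$ realize $\rho^a$, and set $F_a=F'_a+\lambda\sum_{p\in\Gamma_a}p^{(2n)}$. Then $F_a$ realizes $\rho^a$ by Lemma \ref{realize}. For general $\lambda$ the map
$$Q_i^{\,q}\to D_{2n-i},\qquad (g_a)\mapsto\textstyle\sum g_aF_a,$$
is injective for $i=n-1$, and hence for all $i\le n-1$.

Let $M\subseteq D$ be generated by the $F_a$ and by the subspace $(J_{n+1})^\perp$ of $D_{n+1}$. Put $I=\ann M$ and $R=Q/I$. Then $I_{n+1}=J_{n+1}$, so $\dim R_i=b_i$ for $i\le n$ by Lemma \ref{points}. The socle of $R$ is dual to the minimal generators of $M$, so it lies in degrees $2n$ and $n+1$. The injectivity above gives $\dim R_i=\sum_{\ell\ge i}c_\ell b_{\ell-i}$ for $i>n$. Thus $R$ is compressed.

By Lemma \ref{strand}, $V_{>d}=0$ and $V_d$ has the basis $v_i=f_i\tau_i$. Since $e=2d$, we have $V_{<d}V=0$ by \eqref{top}. The $F_a$ form a basis of $R_s^*$, and $F_a$ sends $v_iv_j$ to $\rho^a_{ij}\tau$. So the quadratic dual of $k\oplus V_d\oplus V_d^2$ is $U\fg$, and Proposition \ref{reduce}(3) applies.
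\end{proof}

\begin{remark}
Generic graded level algebras are compressed \cite{FL}. By \cite{KSV} and Theorem \ref{even}(1), a generic level algebra of socle degree at least $4$ and odd embedding dimension therefore has rational $\Po^R_k(z)$. When $s$ is even we have not shown that such an algebra is good. When $s$ and $e$ are both even, we have not decided whether $\Po^R_k(z)$ is rational for generic level algebras of type at least two. Theorem \ref{even}(2) shows that compressedness alone does not imply rationality in that case.
\end{remark}

\end{document}
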